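\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\ave}[1]{\langle#1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tf}{t_\mathrm{f}}
\newcommand{\kf}{k_\mathrm{f}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{Sharp efficiency limits for active information engines in harmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much work a unit of information can draw from an active particle in a harmonic trap. For an active Ornstein-Uhlenbeck particle we prove a Jarzynski inequality that holds for every protocol of trap center and stiffness, at any speed. It yields a second law for arbitrary repeated measurements, with the temperature replaced by the long-time diffusivity, and no smaller constant works. At fixed stiffness we obtain the optimum in closed form and show that it is the same for run-and-tumble particles. With self-propulsion measurements the optimal information efficiency is $1/2$, above the previously proposed bound $1/(4\ln 2)$. Particles that pause between runs can exceed any fixed bound.
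\end{abstract}
\maketitle

In a heat bath, one nat of information is worth at most $k_\mathrm{B}$ times the temperature in work~\cite{sagawa,horowitz}. This law is useful because it covers every sensor and every protocol, including those that nobody has yet designed. Engines driven by active fluctuations are not subject to it, and can outperform their thermal counterparts~\cite{malgaretti,paneru,saha,cocconi,cocconichen,szamelML}. The usual derivation cannot be adapted directly, since it starts from the Jarzynski equality~\cite{jarzynski}, which fails even for a single harmonically trapped active particle~\cite{argun,szamelJ}.

A benchmark was set by Garcia-Millan, Sch\"uttler, Cates and Loos~\cite{gm,companion}, who optimized the motion of a trap after one measurement of the self-propulsion. For the resulting engine they proposed the efficiency bound $1/(4\ln2)$, and argued that run-and-tumble particles (RTPs) outperform active Ornstein-Uhlenbeck particles (AOUPs) and all other models. They left open what can be gained by varying the stiffness. Stutzer and Loos have since solved the problem for one position measurement on an AOUP~\cite{stutzer}, and Szamel has found stiffness protocols that exceed the thermal limit~\cite{szamelML}.

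Here we optimize over sensors, measurement schedules and protocols together. For AOUPs, the Jarzynski equality survives as an inequality, Eq.~\eqref{jarz}. This gives a sharp second law, Eq.~\eqref{second}, for all harmonic machines. At fixed stiffness we find the exact optimum for both AOUPs and RTPs, Eqs.~\eqref{Txv} and \eqref{Tv}. The two models tie, and with unrestricted sensors their optimum is the \emph{lowest} among all models with the same exponential relaxation.

The closest earlier inequality is that of Paneru, Dutta and Pak~\cite{paneru}, who obtained an effective-temperature second law for one cycle of instantaneous trap shifts in a Gaussian active bath. Our bounds are not tied to a particular cycle, and they require neither slow driving nor short persistence.

\textit{Model.---}The setting is that of Ref.~\cite{gm}, except that both parameters of the trap $V=k(x-\lambda)^2/2$ may vary. With friction and $k_\mathrm{B}$ set to one,
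\begin{equation}
\dot x=-k(x-\lambda)+v+\sqrt{2D}\,\xi ,
\end{equation}
where $\xi$ is unit white noise. The self-propulsion $v$ is a stationary Markov process, independent of $\xi$ and of the trap, with zero mean and
\begin{equation}\label{class}
\ave{v^2}=\omega^2\equiv D_v/\tau,\quad
\ave{v(t+s)|v(t)}=v(t)e^{-s/\tau}
\end{equation}
for $s\ge0$. For AOUPs $v$ is Gaussian. For RTPs it flips between $\pm\omega$ at rate $1/(2\tau)$. Without the trap, the particle has the long-time diffusivity
\begin{equation}
T=D+D_v .
\end{equation}
In a static trap, with $q=k\tau$, the covariance matrix $\Sigma$ of $z=(x,v)$ has the entries~\cite{companion}
\begin{equation}
k\Sigma_{xx}=D+\frac{D_v}{1+q},\quad
\Sigma_{xv}=\frac{D_v}{1+q},\quad
\Sigma_{vv}=\omega^2 .
\end{equation}

For $t<0$ the system is in the steady state with $k=k_0$ and $\lambda=0$. A protocol consists of piecewise smooth functions $k(t)>0$ and $\lambda(t)$ on $[0,\tf]$, ending at stiffness $\kf$. The work input is
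\begin{equation}
W=\int_0^{\tf}\dd t\,\big(\dot k\,\partial_kV+\dot\lambda\,\partial_\lambda V\big),
\end{equation}
where a jump contributes the change of $V$ at fixed $x$. As in Ref.~\cite{gm}, the fuel that sustains $v$ is not counted.

\textit{Open-loop control.---}We begin with AOUPs and no measurements. The quasistatic work $\int\dd k\,\Sigma_{xx}/2$ is the increment $\Delta F=F(\kf)-F(k_0)$ of
\begin{equation}
F(k)=\frac D2\ln k+\frac{D_v}{2}\ln\frac{k\tau}{1+k\tau}.
\end{equation}
Our central result is that every protocol obeys
\begin{equation}\label{jarz}
\ave{e^{-(W-\Delta F)/T}}\le 1 .
\end{equation}
In particular, the probability that $W\le\Delta F-W_1$ is at most $e^{-W_1/T}$. The Appendix proves Eq.~\eqref{jarz} for $D=0$ and $\lambda\equiv0$. We now deduce the general case from that one.

It suffices to treat protocols that are constant between finitely many jumps. Any other protocol is a limit of these, with $W$ converging on each trajectory, and Fatou's lemma preserves the inequality. Let the vector $X$ collect the values of $x-\ave{x}$ at the jump times. Then
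\begin{equation}
W=\tfrac12X^\top KX+b^\top X+W_0 ,
\end{equation}
where $K$ is the diagonal matrix of stiffness jumps. The coefficients $b$ and $W_0$ depend only on the protocol and vanish if $\lambda\equiv0$.

The vector $X$ is Gaussian with covariance $TC_w$, where
\begin{equation}
C_w=(1-w)C_0+wC_1,\qquad w=D/T .
\end{equation}
Here $C_0$ and $C_1$ are the covariances for $(D,D_v)=(0,1)$ and $(1,0)$, and neither depends on $\lambda(t)$. In both cases $X$ is the same linear functional of the random force. The active force spectrum $2/(1+\nu^2\tau^2)$ lies below the white spectrum $2$ at every frequency $\nu$, so $0<C_0\le C_w\le C_1$ as quadratic forms.

The average of $e^{-W/T}$ is finite exactly when $C_w^{-1}+K>0$, and Gaussian integration then gives
\begin{align}
\ave{e^{-W/T}}&=e^{-f(w)/2-m(w)/T},\label{gauss}\\
f(w)&=\ln\det(1+C_wK),\nonumber\\
m(w)&=\min_X\big[W+\tfrac12X^\top C_w^{-1}X\big].\nonumber
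\end{align}
At $w=1$ the particle is passive, and the Jarzynski equality~\cite{jarzynski} fixes this average to $(k_0/\kf)^{1/2}$ for any $\lambda(t)$. Hence $C_1^{-1}+K>0$, $f(1)=\ln(\kf/k_0)$ and $m(1)=0$. Because $C_w^{-1}\ge C_1^{-1}$, Eq.~\eqref{gauss} applies for all $w$, with $m(w)\ge0$.

Next, set $J=(C_1-C_0)^{1/2}$ and $N=K(1+C_wK)^{-1}$. Both matrices are symmetric, so
\begin{equation}
\frac{\dd^2f}{\dd w^2}=-\tr\big[(JNJ)^2\big]\le0 .
\end{equation}
The Appendix shows that $f(0)\ge\Delta\ln[k\tau/(1+k\tau)]$. By concavity, $f(w)\ge(1-w)f(0)+wf(1)\ge2\Delta F/T$, which proves Eq.~\eqref{jarz}.

\textit{Closed-loop control (repeated measurements).---}A demon now obtains outcomes $Y=(y_1,\dots,y_n)$ at times $t_1<\dots<t_n$. The law of $y_j$ may depend in any way on $z(t_j)$ and on the earlier outcomes $y_{<j}$. The time grid can be arbitrarily fine and measurements can be skipped, so adaptive schedules are included. The protocol may use all outcomes obtained so far. The acquired information is the usual sum of conditional mutual informations~\cite{horowitz},
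\begin{equation}
\cI=\sum_j I[z(t_j);y_j\,|\,y_{<j}] .
\end{equation}
For a single $v$ measurement this is the quantity used in Ref.~\cite{gm}.

Let $\Omega$ be the entire history of $v$ and $\xi$, whose law does not depend on the controller. Given $y_{<j}$, the state $z(t_j)$ is a function of $\Omega$, and $y_j$ depends on $\Omega$ only through that state. The chain rule therefore gives $\cI=I[\Omega;Y]$. For any function $g(\Omega,Y)$, the Gibbs variational principle yields
\begin{equation}\label{gibbs}
\ave{g}\le\cI+\big\langle\ln\ave{e^{g}}_0\big\rangle ,
\end{equation}
where $\ave{\bullet}_0$ averages over the unconditioned law of $\Omega$ at frozen $Y$.

Following the reasoning of Sagawa and Ueda~\cite{sagawa}, take $g=-(W-\Delta F)/T$. A frozen record defines an open-loop protocol, so Eq.~\eqref{jarz} gives
\begin{equation}\label{second}
\ave{W}\ge\ave{\Delta F}-(D+D_v)\,\cI .
\end{equation}
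This holds for an AOUP under any feedback on center and stiffness, including the machine-learned protocols of Ref.~\cite{szamelML}. We show below that the coefficient is optimal.

\textit{Closed-loop control (fixed stiffness).---}If only the center moves, we can resolve the dependence on $k$ and treat RTPs as well. We assume that the protocol has finite second moments.

Let $\hat x$ and $\hat v$ be the means conditioned on the record so far. For every model obeying Eq.~\eqref{class}, they evolve between measurements as $\dot{\hat x}=-k(\hat x-\lambda)+\hat v$ and $\dot{\hat v}=-\hat v/\tau$. The quantity $\Phi=k(\hat x-\lambda)^2/2+\tau\hat v^2/8$ then satisfies
\begin{equation}
\dd\Phi=k(\lambda-\hat x)\,\dd\lambda-[k(\hat x-\lambda)-\hat v/2]^2\dd t ,
\end{equation}
and the first term averages to the work increment. At $t_j$ the pair $(\hat x,\hat v)$ jumps by a vector $\delta_j$ with $\ave{\delta_j|y_{<j}}=0$. On average this raises $\Phi$ by $\ave{\delta_j^\top M\delta_j}/2$, where $M=\mathrm{diag}(k,\tau/4)$. Since $\Phi=0$ initially,
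\begin{align}
-\ave{W}={}&\frac12\sum_j\ave{\delta_j^\top M\delta_j}-\ave{\Phi(\tf)}\nonumber\\
&-\int_0^{\tf}\dd t\,\big\langle[k(\hat x-\lambda)-\hat v/2]^2\big\rangle .\label{balance}
\end{align}
The integral vanishes for the protocol
\begin{equation}\label{protocol}
\lambda=\hat x-\hat v/(2k).
\end{equation}
The term $\ave{\Phi(\tf)}$ then tends to zero if the protocol is continued long after the last measurement. Equation~\eqref{protocol} is the known rule of opposing half the expected self-propulsion~\cite{cocconi,gm,stutzer}. What remains is to find the least information needed to produce the jumps $\delta_j$.

We claim that for AOUPs and RTPs, and for any nonzero diagonal matrix $H\ge0$,
\begin{equation}\label{key}
S\equiv\sum_j\ave{\delta_j^\top H\delta_j}\le2\Lambda\,\cI ,
\end{equation}
where $\Lambda$ is the largest eigenvalue of $H\Sigma$. The proof is a sequential version of the duality between sub-Gaussian tails and entropy inequalities~\cite{bobkov}. It uses the state $\tilde z=(\tilde x,v)$ that the particle would have in a static trap,
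\begin{equation}\label{free}
\tilde x(t)=\int_{-\infty}^t\dd s\,e^{-k(t-s)}\big[v(s)+\sqrt{2D}\,\xi(s)\big].
\end{equation}
The demon knows $x-\tilde x$, so the conditional mean of $\tilde z$ also jumps by $\delta_j$.

First, reweight the law of $\Omega$ by $\exp[\sum_i h_i^\top\tilde z(t_i)]$, with arbitrary fixed vectors $h_i$. This keeps $v$ and $\xi$ independent and leaves Gaussian covariances unchanged.

For an RTP, $v$ remains a two-state Markov process, now with flip rates $r_\pm=U_\mp/(2\tau U_\pm)$. Here $U_\pm(t)$ is the mean of the future part of the weight, given $v(t)=\pm\omega$. Since $r_+r_-=1/(2\tau)^2$, we have $r_++r_-\ge1/\tau$. For $s>t$, the conditional mean $\ave{v(s)|v(t)}$ is affine in $v(t)$ with slope $\exp[-\int_t^s(r_++r_-)]$. Thus
\begin{equation}\label{slope}
0\le\text{slope}\le e^{-|t-s|/\tau}.
\end{equation}
The same holds for $s<t$, because the unweighted process is reversible. This is a one-dimensional case of the principle that external fields weaken Ising correlations~\cite{ding}.

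The reweighted covariance of $v(s)$ and $v(t)$ therefore lies between $0$ and $\omega^2e^{-|t-s|/\tau}$. The kernel in Eq.~\eqref{free} is positive, so for both models, in every reweighted ensemble,
\begin{equation}\label{var}
\mathrm{Var}\,[h^\top\tilde z(t)]\le|h|^\top\Sigma\,|h| ,
\end{equation}
with absolute values taken componentwise.

Now choose $h_j=H\delta_j/\Lambda$ and $g=\sum_jh_j^\top\tilde z(t_j)$, so that $\ave{g}=S/\Lambda$. Define $\Psi_j=\ln\ave{\exp\sum_{i\le j}h_i^\top\tilde z(t_i)}_0$, with $\Psi_0=0$. Taylor's theorem in $h_j$ and Eq.~\eqref{var} give
\begin{equation}
\Psi_j-\Psi_{j-1}\le h_j^\top a_j+\tfrac12|h_j|^\top\Sigma\,|h_j| ,
\end{equation}
where $a_j$ is the mean of $\tilde z(t_j)$ reweighted by $h_1,\dots,h_{j-1}$. It depends only on $y_{<j}$, so the first term averages to zero. Because $H$ is diagonal, the second is at most $\delta_j^\top H\delta_j/(2\Lambda)$. Equation~\eqref{gibbs} becomes $S/\Lambda\le\cI+S/(2\Lambda)$, which is Eq.~\eqref{key}.

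Taking $H=M$ and using Eq.~\eqref{balance}, we obtain for any sensors $-\ave{W}\le\Theta\,\cI$, with
\begin{align}
\Theta={}&\frac12\Big(D+\frac{D_v}{1+q}+\frac{D_v}{4}\Big)\nonumber\\
&+\frac12\sqrt{\Big(D+\frac{D_v}{1+q}-\frac{D_v}{4}\Big)^2+\frac{qD_v^2}{(1+q)^2}}\,.\label{Txv}
\end{align}
This lies strictly between the equipartition temperature $k\Sigma_{xx}$ and $T$, and tends to $T$ as $q\to0$.

A smaller constant applies if only $v$ is measured. For RTPs we allow any such sensor, and for AOUPs we take additive Gaussian errors, as in Ref.~\cite{gm}. In both cases $\ave{\tilde x(t_j)|v(t_j),y_{<j}}$ is affine in $v(t_j)$, with some slope $\chi$. Hence the $x$ component of $\delta_j$ is $\chi$ times its $v$ component.

We have $0\le\chi\le\tau/(1+q)$ for both models. For RTPs, any likelihood of a two-valued variable is an exponential weight or a limit of such weights, so Eqs.~\eqref{free} and \eqref{slope} give the bound. For AOUPs, $\chi$ starts at $\tau/(1+q)$ and is unchanged by a $v$ measurement. In between, the conditional variance $\varsigma$ of $v$ grows towards $\omega^2$, and $\dot\chi=1-(k+\tau^{-1}+\dot\varsigma/\varsigma)\chi$ keeps $\chi$ in the interval.

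Equation~\eqref{balance}, together with Eq.~\eqref{key} for $H=\mathrm{diag}(0,1)$, now gives $-\ave{W}\le\Theta_v\,\cI$, where
\begin{equation}\label{Tv}
\Theta_v=D_v\left[\frac14+\frac{q}{(1+q)^2}\right]\le\frac{D_v}{2}.
\end{equation}

\textit{Active information engine.---}A single design approaches all three bounds. Starting from the steady state, the demon measures a linear combination $\ell^\top z$ with a Gaussian error of variance $\epsilon^2$. It follows Eq.~\eqref{protocol} until $\hat v$ has decayed, returns the trap quasistatically to the origin, and repeats.

Write $s=\ell^\top\Sigma\ell/\epsilon^2$. For any model obeying Eq.~\eqref{class}, the capacity of the Gaussian channel gives $\cI\le\frac12\ln(1+s)$. The conditional mean explains at least as much variance as linear regression does, so $\ave{\delta\delta^\top}\ge\Sigma\ell\ell^\top\Sigma/(\ell^\top\Sigma\ell+\epsilon^2)$. By Eq.~\eqref{balance},
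\begin{equation}\label{engine}
\frac{-\ave{W}}{\cI}\ge\frac{\ell^\top\Sigma M\Sigma\ell}{\ell^\top\Sigma\ell}\,
\frac{s}{(1+s)\ln(1+s)} .
\end{equation}
The last factor increases to one as $s\to0$. Noisy measurements are thus used most efficiently, as they are for passive particles in a trap of fixed stiffness~\cite{abreu}. The first factor equals $\Theta$ if $\ell$ is the leading eigenvector of $M\Sigma$, and $\Theta_v$ if $\ell=(0,1)^\top$. Equations~\eqref{Txv} and \eqref{Tv} are therefore the exact suprema of the work per nat.

With variable stiffness, the demon can soften the trap, run many cycles and restore $k_0$. The cost of the two stiffness changes is negligible per cycle, and $\Theta\to T$ for a soft trap. So $T$ cannot be lowered in Eq.~\eqref{second}, and hence not in Eq.~\eqref{jarz} either.

To compare with Ref.~\cite{gm}, we use its efficiency $\eta=-\ave{W}/(D_v\cI)$. Optimizing over $q$, the suprema for both models at fixed stiffness are
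\begin{equation}\label{eta}
\eta_\mathrm{max}=
\begin{cases}
1/2, & v\text{ measurements }(q=1),\\
1+D/D_v, & \text{any measurements }(q\to0).
\end{cases}
\end{equation}
Under the isothermal convention $D=D_v$ of Ref.~\cite{gm}, the second value is $2$. An efficiency above one is possible because the propulsion fuel is not counted. By Eq.~\eqref{second}, no cyclic modulation of the stiffness raises this supremum for an AOUP.

The value $1/(4\ln2)$ is exceeded with the same sensor and the same trap motion as in Ref.~\cite{gm}. One only replaces the raw reading by the conditional mean $\hat v$. At $q=1$, Eq.~\eqref{engine} gives $\eta>1/(4\ln2)$ for every model whenever $\epsilon>\omega$. This is the regime in which the raw reading yields no work at all.

The ranking of models changes too. Equation~\eqref{engine} holds throughout the class \eqref{class}, so no model in it has a lower optimum than the value $\Theta$ shared by AOUPs and RTPs. Some do much better. Let $v$ be redrawn at rate $1/\tau$, taking the values $\pm\omega/\sqrt\phi$ with probability $\phi/2$ each and zero otherwise. At $q=1$, an exact $v$ measurement still yields the work $D_v/4$, so
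\begin{equation}
\eta=\frac{1}{4\,[\phi\ln(2/\phi)-(1-\phi)\ln(1-\phi)]}.
\end{equation}
This diverges as $\phi\to0$. No efficiency bound for all active particles can therefore be expressed through $D$, $D_v$, $\tau$ and $k$ alone.

\textit{Conclusions.---}A harmonically trapped AOUP obeys a Jarzynski inequality and a feedback second law, both with the optimal constant $D+D_v$. At fixed stiffness, AOUPs and RTPs share the same optimal work per nat under arbitrary repeated measurements. The advantage of RTPs at high measurement precision disappears once the sensor is optimized, whereas intermittent propulsion offers an unlimited one.

We have not proved Eq.~\eqref{second} for RTPs with variable stiffness, nor Eq.~\eqref{Tv} for AOUPs with non-Gaussian sensors. Our engines approach the bounds at vanishing power, and the best efficiency at a given power remains to be found. Any extension to other potentials will need a restriction on their shape, since active ratchets deliver work without measurements~\cite{pietzonka}.

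\textit{Appendix: Athermal stiffness protocols.---}We prove Eq.~\eqref{jarz} for $D=0$ and $\lambda\equiv0$, in units where $\tau=D_v=1$. The exponential average reduces to a Riccati equation, for which we construct a Lyapunov function that does not depend on the protocol.

Since $k=k_0$ at negative times, for any $t<0$
\begin{equation}
W=\big[kx^2/2\big]_t^{\tf}+\int_t^{\tf}\dd s\,(k^2x^2-kxv).
\end{equation}
From here on a prime denotes $-\dd/\dd t$. The backward equation
\begin{equation}
\psi'=\big[(v-kx)\partial_x-v\partial_v+\partial_v^2-k^2x^2+kxv\big]\psi
\end{equation}
with $\psi(\tf)=e^{-\kf x^2/2}$ has the solution $\psi=c\,e^{(v^2-Q)/4}$. Here $Q=\alpha v^2+2\beta xv+\gamma x^2$, and
\begin{align}
\alpha'&=1-\alpha^2+2\beta, & \beta'&=\gamma-\alpha\beta-k(2+\beta),\nonumber\\
\gamma'&=4k^2-\beta^2-2k\gamma, & c'&=(1-\alpha)c/2,\label{ric}
\end{align}
with $(\alpha,\beta,\gamma,c)=(1,0,2\kf,1)$ at $\tf$. Along a trajectory, $\psi\exp[-\int(k^2x^2-kxv)]$ is a positive local martingale and hence a supermartingale. Therefore
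\begin{equation}\label{FK}
\ave{e^{-W}}\le c(t)\,\big\langle e^{[v^2+2k_0x^2-Q(t)]/4}\big\rangle_\mathrm{ss},
\end{equation}
where the last average is over the initial steady state.

Equations~\eqref{ric} also identify $Q$ as the optimal cost of a deterministic control problem. Its dynamics is $\dot x=v-kx$ with control $\dot v$, its running cost is $\dot v^2+(v-2kx)^2$, and its terminal cost is $v^2+2\kf x^2$. So $Q$ exists and is positive definite for all $t\le\tf$, which means $\alpha>0$ and $\Gamma\equiv\alpha\gamma-\beta^2>0$. Moreover $\beta>-2$, because $\beta'=\gamma+2\alpha>0$ at $\beta=-2$.

For $t<0$ this control problem is time independent, controllable, and observable through $v-2k_0x$. Under these conditions, every nonnegative Riccati solution converges to the unique nonnegative stationary one as the horizon grows~\cite{kwakernaak}. Thus $(\alpha,\beta,\gamma)\to(1,0,2k_0)$ as $t\to-\infty$, and the last average in Eq.~\eqref{FK} tends to one.

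To bound $c$, define
\begin{equation}
L=c^2\big[E(\alpha,\beta)/\Gamma+G(\alpha)\big].
\end{equation}
For $\alpha\ge1$ we set $\theta=(\alpha-1)/(\alpha+1)$, $u=\beta/(\alpha+1)$ and
\begin{equation}
E=\frac{e^{\theta}}{(1+u)^2},\qquad G=\frac{1+\alpha}{4\alpha}.
\end{equation}
For $\alpha\le1$ we set $\sigma=1-\alpha$ and
\begin{equation}
E=\frac{e^{-\sigma/2}}{(1+\beta/2)^2},\qquad G=\frac{3+\alpha-3\ln\alpha}{8}.
\end{equation}
The two definitions agree at $\alpha=1$, so $L$ is absolutely continuous in time. At $(1,0,2k)$ it equals $c^2(1+k)/(2k)=c^2e^{-2F(k)}/2$. If $L'\le0$ almost everywhere, then $\limsup_{t\to-\infty}c\le e^{-\Delta F}$, and Eq.~\eqref{FK} gives the claim.

The stiffness enters $L'$ only through $\mu=(2k\alpha+\beta)/\Gamma$. Indeed, Eqs.~\eqref{ric} give
\begin{align}
\alpha\Gamma'&=\Gamma^2(\mu^2-\mu)+\Gamma(1+\beta-\alpha^2),\\
\alpha\beta'&=\Gamma\big[1-\mu(1+\tfrac12\beta)\big]+\beta\big(1-\alpha^2+\tfrac32\beta\big).\nonumber
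\end{align}
Put $p=-\partial_\beta\ln E$ and $r=-\alpha\,\partial_\alpha\ln E$. Completing the square in $\mu$,
\begin{equation}
\frac{\alpha L'}{c^2}=-\frac{EA}{\Gamma}-E\Big[\mu-\frac{1+p+p\beta/2}{2}\Big]^2+B-R,
\end{equation}
where
\begin{align}
A&=1+\beta-\alpha+p\beta\big(1-\alpha^2+\tfrac32\beta\big)+r\alpha',\nonumber\\
B&=E\big[\tfrac14(1-p-p\beta/2)^2+p\beta/2\big],\\
R&=\alpha\big[(\alpha-1)G-\alpha'\,\partial_\alpha G\big].\nonumber
\end{align}
At almost every time with $\alpha=1$ we have $\alpha'=0$, so either branch may be used there. It remains to check that $A\ge0$ and $B\le R$ for $\alpha>0$ and $\beta>-2$.

(i) For $\alpha\ge1$ we have $0\le\theta<1$ and $1+u>\theta$, and
\begin{equation*}
p=\frac{2}{1+\alpha+\beta},\qquad r=-\frac{2\alpha}{(1+\alpha)^2}-\alpha up .
\end{equation*}
Substitution gives
\begin{align}
A&=\frac{(1-\alpha^2+2\beta)^2}{(1+\alpha)^2(1+\alpha+\beta)}\ge0,\nonumber\\
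B&=e^\theta\Big[\frac{\theta^2}{4(1+u)^4}+\frac{u}{(1+u)^3}\Big],\\
R&=\frac{u}{1+\theta}+\frac{2\theta^2}{(1-\theta)^2(1+\theta)}\ge\frac{u}{1+\theta}+2\theta^2.\nonumber
\end{align}
If $u\ge0$, we use $(1+u)^3\ge1+3u$ and $1/(1+\theta)\ge e^{-\theta}$, and then maximize over $u$:
\begin{align*}
B-\frac{u}{1+\theta}&\le\frac{e^\theta\theta^2}{4}+\frac{e^\theta u}{1+3u}-e^{-\theta}u\\
&\le\frac{e^\theta\theta^2}{4}+\frac{e^\theta(1-e^{-\theta})^2}{3}\le\frac{7e}{12}\theta^2\le2\theta^2 .
\end{align*}
If $u<0$, let $\rho=1/(1+u)$, so that $\rho>1$ and $\theta\rho<1$. Then
\begin{equation*}
\tfrac14\theta^2(\rho^4-1)\le\theta^2\rho^3(\rho-1)=\theta^2\rho^4|u|\le\theta\rho^3|u| ,
\end{equation*}
and hence $B\le e^\theta[\theta^2/4-(1-\theta)|u|]$. With $e^\theta(1-\theta)\ge1-\theta^2$ and $|u|<1$, this gives
\begin{equation*}
B-\frac{u}{1+\theta}\le\Big(\frac e4+1\Big)\theta^2\le2\theta^2 .
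\end{equation*}

(ii) For $\alpha\le1$ we have $0\le\sigma<1$, $p=2/(2+\beta)$ and $r=-\alpha/2$. Then
\begin{align}
(2+\beta)A={}&(4-\alpha)\beta^2+\tfrac12\sigma(5-\alpha)(2+\alpha)\beta\nonumber\\
&+\sigma^2(2+\alpha).
\end{align}
This quadratic in $\beta$ has a positive leading coefficient and the discriminant $-\sigma^3(2+\alpha)(8+5\sigma+\sigma^2)/4\le0$. So $A\ge0$. Further,
\begin{align}
B&=\tfrac12e^{-\sigma/2}\beta\,(1+\beta/2)^{-3},\nonumber\\
R&=\tfrac14(2+\sigma)\beta+\tfrac18\sigma\big(3-\alpha-2\alpha^2+3\alpha\ln\alpha\big)\nonumber\\
&\ge\tfrac14(2+\sigma)\beta+\tfrac{3}{16}\sigma^2,
\end{align}
where we used $2\alpha\ln\alpha\ge\alpha^2-1$ for $\alpha\le1$. If $\beta\ge0$, then $B\le\beta/2\le R$. If $\beta<0$, the bounds $(1+\beta/2)^{-3}\ge1-3\beta/2$ and $1+\sigma/2-e^{-\sigma/2}\le\sigma$ give
\begin{equation*}
B-\frac{(2+\sigma)\beta}{4}\le\frac{\sigma|\beta|}{2}-\frac{3\beta^2}{4\sqrt e}\le\frac{\sqrt e}{12}\sigma^2\le\frac{3}{16}\sigma^2 .
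\end{equation*}
Thus $L'\le0$ in every case, which completes the proof.

\end{document}
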